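\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\SR}{\mathrm{SR}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\RP}{\mathrm{RP}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\rst}{\!\upharpoonright\!}
\newcommand{\otp}{\mathop{\mathrm{otp}}\nolimits}
\newcommand{\cof}{\mathop{\mathrm{cof}}\nolimits}
\newcommand{\ran}{\mathop{\mathrm{ran}}\nolimits}
\newcommand{\cl}{\mathop{\mathrm{cl}}\nolimits}
\newcommand{\Hull}{\mathop{\mathrm{Hull}}\nolimits}
\newcommand{\bsup}{{\sup}^+}
\newcommand{\A}{\mathscr{A}}

\begin{document}

\title[Reflection at uncountable cofinality]{Stationary set reflection at uncountable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

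\keywords{stationary sets, weak reflection principle, semi-stationary sets, skinny stationary sets, weak Chang conjecture}
\subjclass[2020]{Primary: 03E05; Secondary: 03E55, 03E65}

\begin{abstract}
It is an old problem whether the stationary reflection principle $\SR$ already gives reflection points of cofinality $\omega_1$. We prove that it does for two classes of subsets of $[\lambda]^\omega$, with no upper bound on the regular cardinal $\lambda$. It follows that under $\SR$ the initial segments of the members of any stationary set reflect at cofinality $\omega_1$. So does every weakly full stationary set, provided that $\lambda>2^{\omega_1}$ or that $\lambda$ is the successor of a cardinal of uncountable cofinality. The problem for arbitrary stationary sets remains open.
\end{abstract}
\maketitle

\section*{Introduction}

A reflection principle asserts that some property of a large structure can already be seen on a small part of it. In applications it often matters which small part one gets. The basic principle for stationary families of countable sets is the principle $\SR$ of Foreman, Magidor and Shelah \cite{FMS}, also known as the Weak Reflection Principle. It is the conjunction, over all $\lambda\geq\omega_2$, of the statements $\SR(\lambda)$:
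\medskip
\begin{quote}{\em
Every stationary $S\subseteq[\lambda]^\omega$ has stationary intersection with $[I]^\omega$, for some $I\subseteq\lambda$ of size $\omega_1$ which includes $\omega_1$.}
\end{quote}
\medskip
\noindent
Shelah \cite{Sh_SCH} derived the Singular Cardinal Hypothesis from $\SR$. Sakai and Veli\v{c}kovi\'{c} \cite{SV} obtained it, as well as the failure of $\square(\lambda)$, from the weaker semi-stationary reflection principle $\SSR$. Their proofs deal with two quite different situations, according to whether $\sup(I)$ has cofinality $\omega$ or $\omega_1$. For regular $\lambda$, the Reflection Principle $\RP(\lambda)$ says that the first situation can be avoided:
\medskip
\begin{quote}{\em
The set $I$ in $\SR(\lambda)$ can always be chosen so that its order type has cofinality $\omega_1$.}
\end{quote}
\medskip
\noindent
We write $\RP$ when this holds for all regular $\lambda\geq\omega_2$. The usual models of $\SR$ satisfy $\RP$, and it has long been asked whether $\SR$ implies it. K\"onig, Larson and Yoshinobu \cite{KLY} gave positive answers from guessing principles for clubs in $[\lambda]^\omega$; in particular, $\SR(\omega_2)$ implies $\RP(\omega_2)$ if $2^{\omega_1}=\omega_2$. Krueger \cite{Kr} built a model in which $\SR(\omega_2)$ holds and $\RP(\omega_2)$ fails. Thus a positive answer in general has to use reflection at cardinals above $\lambda$.

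We give two ways of doing this, neither of which needs a guessing hypothesis. The first applies to what we call recurrent sets. Roughly, $S$ is recurrent if stationarily many countable models have many initial segments in $S$. We show that $\SR(2^\lambda)$ makes every such set reflect at cofinality $\omega_1$. This yields the following approximation to $\RP$, for every regular $\lambda\geq\omega_2$:
\medskip
\begin{quote}{\em
If $T\subseteq[\lambda]^\omega$ and $E\subseteq E^\lambda_\omega$ are stationary, then the set of all $z\cap\delta$ with $z\in T$ and $\delta\in z\cap E$ reflects at cofinality $\omega_1$.}
\end{quote}
\medskip
\noindent
The second method applies when $S$ has a stationary family of reflection points on which the supremum function is one-to-one. These points may have any size of uncountable cofinality. We show that $\SR(\lambda^+)$ then makes $S$ reflect at cofinality $\omega_1$. For example, if $\lambda$ is the successor of a cardinal of uncountable cofinality, then reflection at stationarily many ordinals of countable cofinality implies reflection at cofinality $\omega_1$.

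We combine the two methods to study the weakly full sets of \cite{SV}. These are the sets closed under extensions which add no countable ordinals and leave certain suprema unchanged. In \cite{SV} they are shown to reflect under $\SSR$, with no control of the cofinality. We prove that $\SR$ implies the following whenever $\lambda>2^{\omega_1}$ is regular:
\medskip
\begin{quote}{\em
Every weakly full stationary subset of $[\lambda]^\omega$ reflects at cofinality $\omega_1$.}
\end{quote}
\medskip
\noindent
The same holds for all regular $\lambda\geq\omega_2$ if $2^{\omega_1}<\aleph_\omega$ or if $\NS$ is saturated. In general, an exception would have to be weakly inaccessible or the successor of a singular cardinal of cofinality $\omega$, and it would have to satisfy a weak Chang conjecture.

These results fall short of a solution of the problem: we do not prove $\RP$ from $\SR$ for arbitrary stationary sets. They show that any counterexample must be of a rather special kind.

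Several of our tools come from earlier work. The games, and the way we defeat a family of strategies at once, are modelled on those of \cite{SV}. Coding $x\cap\omega_1$ by a real which can be read off from $x$ is used in \cite{FT}, \cite{Sh_SCH} and \cite{SV}. Our use of almost disjoint families adapts Shelah's argument on changing cofinalities \cite[Chapter XIII, 4.9]{Sh_P}. Skinny stationary sets were studied by Matsubara and Usuba \cite{MU}.

Section \ref{sec:prelim} fixes notation and collects the facts we need. Section \ref{sec:rec} deals with recurrent sets and Section \ref{sec:skinny} with skinny families of reflection points. The application to weakly full sets is in Section \ref{sec:full}.

\section{Preliminaries}\label{sec:prelim}

We write $[A]^\omega$ for the set of countable, possibly finite, subsets of $A$, and $E^\lambda_\kappa$ for the set of ordinals below $\lambda$ of cofinality $\kappa$. For a set $x$ of ordinals, $\bsup(x)$ is the least ordinal above all members of $x$. We fix once and for all a sequence $(r_\alpha:\alpha<\omega_1)$ of distinct elements of $2^\omega$.

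An \emph{operation on $A$} is a function $F:A^{<\omega}\to[A]^\omega$. A set $x\subseteq A$ is \emph{$F$-closed} if $F(s)\subseteq x$ for all $s\in x^{<\omega}$, and $\cl_F(x)$ is the least $F$-closed set including $x$. This closure is the union of the closures of the finite subsets of $x$, each of which is countable. A set $S\subseteq[A]^\omega$ is stationary if and only if it has an $F$-closed member for every operation $F$ on $A$.

We say that $S$ \emph{reflects at} $I$ if $\omega_1\subseteq I$ and $S\cap[I]^\omega$ is stationary in $[I]^\omega$. Here $I$ may have any size. A set $S\subseteq[\lambda]^\omega$ \emph{reflects at cofinality $\omega_1$} if it reflects at some $I\subseteq\lambda$ with $|I|=\omega_1$ and $\cof(\bsup(I))=\omega_1$. The principle $\SR(\theta)$ can be applied to any set of size $\theta$ which includes $\omega_1$, by means of a bijection fixing the countable ordinals.

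A \emph{filtration} of a set $I\supseteq\omega_1$ of size $\omega_1$ is a continuous $\subseteq$-increasing sequence $(I_\xi:\xi<\omega_1)$ of countable sets with union $I$. We have $I_\xi\cap\omega_1=\xi$ for club many $\xi$. Moreover, $S$ reflects at $I$ if and only if $I_\xi\in S$ for stationarily many $\xi$. The failure of reflection at cofinality $\omega_1$ will be used only through the next lemma.

\begin{lemma}\label{lem:const}
Suppose that $S\subseteq[\lambda]^\omega$ does not reflect at cofinality $\omega_1$. Let $(z_\xi:\xi<\omega_1)$ be a continuous increasing sequence of countable subsets of $\lambda$ whose union includes $\omega_1$. If $z_\xi\in S$ for stationarily many $\xi$, then $\bsup(z_\xi)$ is eventually constant.
\end{lemma}

\begin{proof}
$S$ reflects at $I=\bigcup_\xi z_\xi$. Hence $I$ has a countable cofinal subset, and this subset is included in some $z_\xi$.
\end{proof}

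A family $\A\subseteq\mathcal P(\omega_1)$ is \emph{predense} if every stationary subset of $\omega_1$ has stationary intersection with some member of $\A$. The following fact goes back to \cite{FMS}. We include the short proof.

\begin{fact}\label{fact:catch}
Assume $\SR$, and let $\chi$ be a sufficiently large regular cardinal. Every countable $M_0\prec H_\chi$ is included in a countable $M\prec H_\chi$ such that $M\cap\omega_1=M_0\cap\omega_1$ and such that $M\cap\omega_1\in\bigcup(\A\cap M)$ for every predense $\A\in M$.
\end{fact}

\begin{proof}
Let $\nu=(2^{\omega_1})^+$ and let $\A$ be predense. Let $C$ be the set of all $N\in[H_\nu]^\omega$ for which there are a countable $N'\prec H_\nu$ and $B\in\A\cap N'$ with $N\subseteq N'$ and $N\cap\omega_1=N'\cap\omega_1\in B$.

Then $C$ includes a club. Otherwise its complement reflects at some $I$ of size $\omega_1$. Take a filtration of $I$ and $B\in\A$ such that $I_\xi\notin C$ for stationarily many $\xi\in B$. For club many $\xi$, both $I_\xi$ and the Skolem hull of $I_\xi\cup\{B\}$ in $H_\nu$ meet $\omega_1$ in $\xi$. This is a contradiction.

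Now let $M\prec H_\chi$ be countable with $\A\in M$. Then $M\cap H_\nu\in C$, as witnessed by some $N'$ and $B$. Let $M'$ be the set of all $f(B)$, where $f\in M$ is a function on $\mathcal P(\omega_1)$. Then $M\cup\{B\}\subseteq M'\prec H_\chi$. Every function from $\mathcal P(\omega_1)$ to $\omega_1$ in $M$ belongs to $N'$, so $M'\cap\omega_1=M\cap\omega_1\in B$. Repeating this step $\omega$ times with suitable bookkeeping, starting from $M_0$, gives the required model.
\end{proof}

We also need two facts about the successor of a regular cardinal.

\begin{fact}[Shelah \cite{Sh_CA}]\label{fact:guess}
Let $\lambda$ be regular and uncountable. There are strictly increasing cofinal maps $c_\zeta:\omega\to\zeta$, for $\zeta\in E^{\lambda^+}_\omega$, such that every club in $\lambda^+$ includes $\ran(c_\zeta)$ for some $\zeta$.
\end{fact}

\begin{fact}[folklore]\label{fact:ad}
Let $\lambda$ be regular. There are unbounded sets $U_\xi\subseteq\lambda$, for $\xi<\lambda^+$, and functions $g_\gamma:\gamma\to\lambda$, for $\gamma<\lambda^+$, such that for each $\gamma$ the sets $U_\xi\setminus g_\gamma(\xi)$, $\xi<\gamma$, are pairwise disjoint.
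\end{fact}

\noindent
Indeed, any $\lambda^+$ unbounded subsets of $\lambda$ with pairwise bounded intersections will do. One defines $g_\gamma$ along an enumeration of $\gamma$ of length at most $\lambda$.

\section{Recurrent sets}\label{sec:rec}

Throughout this section $\lambda\geq\omega_2$ is regular and $H=H_{\lambda^+}$. Thus $|H|=2^\lambda$, and every function from $\lambda$ to $H$ belongs to $H$. We call $S\subseteq[\lambda]^\omega$ \emph{recurrent} if there are disjoint $E_0,E_1\subseteq E^\lambda_\omega$ such that stationarily many $M\in[H]^\omega$ have the following property:
\begin{enumerate}
\item[$(*)$] for every $i<2$ and every club $D\subseteq\lambda$ with $D\in M$, there is $\delta\in E_i\cap D\cap M$ such that $M\cap\delta\in S$.
\end{enumerate}

\begin{theorem}\label{thm:rec}
Assume $\SR(2^\lambda)$. Then every recurrent subset of $[\lambda]^\omega$ reflects at cofinality $\omega_1$.
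\end{theorem}

The idea is as follows. If $S$ does not reflect at cofinality $\omega_1$, then the supremum of a member of $S$ behaves as a constant along any reflecting sequence. We evaluate functions at this constant to produce a second member of $S$, whose supremum is again a constant, and so on. In this way we get infinitely many constants, which is enough to code a countable ordinal.

For $y\subseteq H$ and $\delta<\lambda$ let
\[
y[\delta]=\{f(\delta): f\in y \text{ and } f \text{ is a function with domain }\lambda\}.
\]
For fixed $\delta$, the map $y\mapsto y[\delta]$ commutes with unions. We need to control $y[\delta]$ while keeping $y\cap\lambda$ below $\delta$. Given an operation $F$ on $H$ and $\delta<\lambda$, let $G_1(F,\delta)$ be the following game of length $\omega$:
\[
\begin{array}{c|c|c|c|c|c}
\mathrm{I} & u_0\phantom{f_0} & u_1\phantom{f_1} & \ \cdots\ & u_n\phantom{f_n} & \ \cdots\ \\
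\hline
\mathrm{II} & \phantom{u_0}f_0 & \phantom{u_1}f_1 & \ \cdots\ & \phantom{u_n}f_n & \ \cdots\
\end{array}
\]
In round $n$, player I picks $u_n\in H$ and player II answers with a function $f_n:\lambda\to H$ such that $f_n(\delta)=u_n$. Player II wins if
\[
\cl_F(\delta\cup\{f_n:n<\omega\})\cap\lambda=\delta .
\]

\begin{lemma}\label{lem:game1}
For every operation $F$ on $H$ there are club many $\delta<\lambda$ such that {\rm II} has a winning strategy in $G_1(F,\delta)$.
\end{lemma}

\begin{proof}
If II loses a play, then this is visible after finitely many rounds. So these games are determined. Suppose that I has a winning strategy $\tau_\delta$ for every $\delta$ in a stationary set $T$. Define functions $f_n:\lambda\to H$ by recursion on $n$, letting
\[
f_n(\delta)=\tau_\delta(f_0,\dots,f_{n-1})\quad\text{for }\delta\in T,
\]
and $f_n(\delta)=0$ for $\delta\notin T$. For every $\delta\in T$, the single sequence $(f_n:n<\omega)$ is then a legal sequence of answers to $\tau_\delta$. As $\lambda$ is regular and uncountable, $\cl_F(\delta\cup\{f_n:n<\omega\})\cap\lambda=\delta$ for club many $\delta$. For such a $\delta$ in $T$, player II defeats $\tau_\delta$, a contradiction.
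\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
Let $E_0$ and $E_1$ witness that $S$ is recurrent, and suppose that $S$ does not reflect at cofinality $\omega_1$. For $y\in[H]^\omega$ define
\[
y^{(0)}=y,\qquad \delta_n(y)=\bsup(y^{(n)}\cap\lambda),\qquad y^{(n+1)}=y^{(n)}[\delta_n(y)].
\]
Let $X$ be the set of all $y\in[H]^\omega$ such that $\alpha=y\cap\omega_1$ is an ordinal and, for every $n$,
\begin{enumerate}
\item $y^{(n)}\cap\omega_1=\alpha$,
\item $y^{(n)}\cap\lambda\in S$,
\item $\delta_n(y)\in E_{r_\alpha(n)}$.
\end{enumerate}
The next two claims contradict $\SR(2^\lambda)$.

\begin{claim}
$X$ is stationary in $[H]^\omega$.
\end{claim}

\begin{proof}
Let $F_0$ be an operation on $H$ and let $\chi$ be a sufficiently large regular cardinal. Choose a countable $M\prec H_\chi$ containing $\lambda$, $H$ and $F_0$ such that $M\cap H$ satisfies $(*)$. Put $\alpha=M\cap\omega_1$.

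We choose operations $F_n$, ordinals $\delta_n$ and strategies $\sigma_n$ by recursion on $n$, all of them elements of $M$. Suppose that $F_n$ is given. The club from Lemma \ref{lem:game1} can be taken in $M$. Applying $(*)$ to a tail of it, we find $\delta_n\in E_{r_\alpha(n)}\cap M$, above $\omega_1$ and all earlier $\delta_m$, such that $M\cap\delta_n\in S$ and II has a winning strategy $\sigma_n\in M$ in $G_1(F_n,\delta_n)$. For $s\in H^{<\omega}$ let $R_n(s)$ be the finite set of answers given by $\sigma_n$ when I begins with the moves $s$. Put
\[
Y_n(s)=\cl_{F_n}\bigl((\ran(s)\cap\delta_n)\cup R_n(s)\bigr),\qquad F_{n+1}(s)=Y_n(s)[\delta_n].
\]
The functions $Y_n$ and $F_{n+1}$ belong to $M$, and $Y_n(s)$ grows as $s$ is extended. If $s\in M$, then $Y_n(s)$ is a countable element of $M$, so it is a subset of $M$.

Next we build sequences $u^n:\omega\to M\cap H$, for all $n$ simultaneously, so that
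\begin{equation}\label{eq:book}
\ran(u^n)=(M\cap\delta_n)\cup\bigcup_{k<\omega}Y_{n+1}(u^{n+1}\rst k).
\end{equation}
This is done in $\omega$ steps. At each step we have a finite initial segment of every $u^n$, and we append one entry to one of them. The entry appended to $u^n$ is taken either from $M\cap\delta_n$ or from $Y_{n+1}(s)$, where $s$ is the current initial segment of $u^{n+1}$. Only countably many candidates ever appear, so we can arrange that each of them is eventually used.

Let $y_n=\bigcup_k Y_n(u^n\rst k)$. This is a countable $F_n$-closed subset of $M$. Since $\sigma_n$ wins against the moves $u^n$, we have $y_n\cap\lambda\subseteq\delta_n$. On the other hand, $M\cap\delta_n\subseteq\ran(u^n)\cap\delta_n\subseteq y_n$. Therefore
\begin{equation}\label{eq:low}
y_n\cap\lambda=M\cap\delta_n .
\end{equation}
As $\delta_n<\delta_{n+1}$, it follows from \eqref{eq:book} and \eqref{eq:low} that $\ran(u^n)=y_{n+1}$.

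We check that $y_n[\delta_n]=y_{n+1}$. Each element of $y_{n+1}$ is one of I's moves in $u^n$. The answer to that move is a function in $y_n$ which takes this element as its value at $\delta_n$. So $y_{n+1}\subseteq y_n[\delta_n]$. Conversely, $y_n[\delta_n]=\bigcup_k F_{n+1}(u^n\rst k)$, and this set is included in $y_{n+1}$ because $y_{n+1}$ is $F_{n+1}$-closed.

Finally, $\delta_n$ is an element of $M$ of cofinality $\omega$, so $\bsup(M\cap\delta_n)=\delta_n$. Hence, for $y=y_0$, induction on $n$ gives $y^{(n)}=y_n$ and $\delta_n(y)=\delta_n$. By \eqref{eq:low} and the choice of the $\delta_n$, the set $y$ is an $F_0$-closed member of $X$.
\end{proof}

\begin{claim}
$X$ does not reflect at any set of size $\omega_1$.
\end{claim}

\begin{proof}
Otherwise there is a filtration $(I_\xi:\xi<\omega_1)$ of a subset of $H$ such that
\[
T=\{\xi: I_\xi\in X\text{ and } I_\xi\cap\omega_1=\xi\}
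\]
is stationary. We show by induction on $n$ that $\delta_n(I_\xi)$ has a constant value $d_n$ for all sufficiently large $\xi\in T$. Suppose that $d_0,\dots,d_{n-1}$ have been found. For every $\xi<\omega_1$ let
\[
z_\xi=I_\xi[d_0][d_1]\cdots[d_{n-1}]\cap\lambda .
\]
This sequence is continuous and increasing. For sufficiently large $\xi\in T$ we have $z_\xi=I_\xi^{(n)}\cap\lambda$, so that $z_\xi\in S$ and $z_\xi\cap\omega_1=\xi$. By Lemma \ref{lem:const}, $\bsup(z_\xi)$ is eventually constant. This gives $d_n$.

Now take distinct $\xi,\eta\in T$ which are sufficiently large for all $n$ at once. Then $d_n\in E_{r_\xi(n)}\cap E_{r_\eta(n)}$ for every $n$. Since $E_0$ and $E_1$ are disjoint, $r_\xi=r_\eta$, which is impossible.
\end{proof}
The proof of the theorem is complete.
\end{proof}
\setcounter{claim}{0}

Every stationary set gives rise to a recurrent one.

\begin{cor}\label{cor:init}
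Assume $\SR(2^\lambda)$. Let $T\subseteq[\lambda]^\omega$ and $E\subseteq E^\lambda_\omega$ be stationary. Then $\{z\cap\delta: z\in T,\ \delta\in z\cap E\}$ reflects at cofinality $\omega_1$.
\end{cor}

\begin{proof}
Split $E$ into stationary sets $E_0$ and $E_1$. There are stationarily many countable $M\prec H$ with $E_0,E_1\in M$ and $M\cap\lambda\in T$. For such an $M$ and a club $D\in M$, elementarity gives an element of $E_i\cap D\cap M$, for each $i<2$. So the set in question is recurrent.
\end{proof}

The corollary has content even when $T$ is a club. For instance, given countable sets $g(\delta)\subseteq\delta$ for $\delta\in E$, it shows that the set of all $x$ with $\bsup(x)\in E$ and $g(\bsup(x))\subseteq x$ reflects at cofinality $\omega_1$. Sets of this form underlie the Fodor-type reflection principle of \cite{FJSSU}.

\section{Skinny families of reflection points}\label{sec:skinny}

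Again $\lambda\geq\omega_2$ is regular. Fix bijections $e_\gamma:\lambda\to\gamma$ for $\lambda\leq\gamma<\lambda^+$. By a \emph{skinny family} we mean a sequence $(Z_\delta:\delta\in E)$, with $E\subseteq E^\lambda_\omega$, such that
\begin{enumerate}
\item[(i)] $\omega_1\subseteq Z_\delta\subseteq\delta$ and $Z_\delta$ is cofinal in $\delta$,
\item[(ii)] for every operation $G$ on $\lambda$, some $Z_\delta$ is $G$-closed.
\end{enumerate}
For example, if $E\subseteq E^\lambda_\omega\setminus\omega_1$ is stationary, then $Z_\delta=\delta$ defines a skinny family.

\begin{theorem}\label{thm:skinny}
Assume $\SR(\lambda^+)$. Let $(Z_\delta:\delta\in E)$ be a skinny family, and suppose that $S\subseteq[\lambda]^\omega$ reflects at every $Z_\delta$. Suppose also that one of the following holds.
\begin{enumerate}
\item[(a)] $\cof(|Z_\delta|)>\omega$ for all $\delta\in E$.
\item[(b)] There are ordinals $h(\delta)<|Z_\delta|^+$, for $\delta\in E$, and operations $G_\gamma$ on $\lambda$, for $\lambda\leq\gamma<\lambda^+$, such that $\otp(e_\gamma[Z_\delta])\leq h(\delta)$ whenever $Z_\delta$ is $G_\gamma$-closed.
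\end{enumerate}
Then $S$ reflects at cofinality $\omega_1$.
\end{theorem}

Fix the skinny family, and fix disjoint stationary sets $W_0,W_1\subseteq E^{\lambda^+}_\lambda$. For an operation $F$ on $\lambda^+$ and $\delta\in E$, let $G_2(F,\delta)$ be the following game of length $\omega$:
\[
\begin{array}{c|c|c|c|c}
\mathrm{I} & \phantom{i_0}\ \beta_0\ \phantom{\gamma_0}\ \xi_0 & \ \cdots\ & \phantom{i_n}\ \beta_n\ \phantom{\gamma_n}\ \xi_n & \ \cdots\ \\
\hline
\mathrm{II} & i_0\ \phantom{\beta_0}\ \gamma_0\ \phantom{\xi_0} & \ \cdots\ & i_n\ \phantom{\beta_n}\ \gamma_n\ \phantom{\xi_n} & \ \cdots\
\end{array}
\]
In round $n$, player II picks $i_n<2$, player I picks $\beta_n<\lambda^+$, player II picks $\gamma_n<\lambda^+$, and I picks $\xi_n\in W_{i_n}$ above $\beta_n$ and $\gamma_n$. Player I wins if the set $N=\cl_F(Z_\delta\cup\{\xi_n:n<\omega\})$ satisfies
\[
N\cap\lambda=Z_\delta\qquad\text{and}\qquad N\cap[\beta_n,\xi_n)=\emptyset\ \text{ for all } n .
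\]

\begin{lemma}\label{lem:game2}
For every operation $F$ on $\lambda^+$ there is $\delta\in E$ such that {\rm I} has a winning strategy in $G_2(F,\delta)$.
\end{lemma}

\begin{proof}
The games are closed for I, hence determined. Suppose that II has a winning strategy $\tau_\delta$ for every $\delta\in E$. For a sufficiently large regular $\chi$, choose models $K_{n,i}\prec H_\chi$ of size $\lambda$, for $n<\omega$ and $i<2$, such that
\begin{itemize}
\item $(\tau_\delta:\delta\in E)\in K_{n,i}$,
\item $\xi_{n,i}=K_{n,i}\cap\lambda^+$ is an ordinal in $W_i$,
\item $K_{m,j}\in K_{n,i}$ whenever $m<n$.
\end{itemize}
Let $\Xi=\{\xi_{n,i}:n<\omega,\ i<2\}$. Apply (ii) to the operation $s\mapsto\cl_F(\ran(s)\cup\Xi)\cap\lambda$. We get $\delta\in E$ such that $N^*=\cl_F(Z_\delta\cup\Xi)$ satisfies $N^*\cap\lambda=Z_\delta$. Note that $|N^*|<\lambda$.

Let I play against $\tau_\delta$ as follows. After seeing $i_n$, he plays $\beta_n=\bsup(N^*\cap\xi_{n,i_n})$, and at the end of the round he plays $\xi_n=\xi_{n,i_n}$. We have $\beta_n<\xi_n$ because $\cof(\xi_n)=\lambda$. The model $K_{n,i_n}$ contains $\tau_\delta$, the ordinal $\beta_n$ and all earlier moves of I. So it contains $\gamma_n$, and therefore $\gamma_n<\xi_n$. Thus the play is legal. The resulting set $N$ lies between $Z_\delta$ and $N^*$, so I wins. This contradicts the choice of $\tau_\delta$.
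\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skinny}]
Suppose that $S$ does not reflect at cofinality $\omega_1$. Let $c_\zeta$, $U_\xi$ and $g_\gamma$ be as in Facts \ref{fact:guess} and \ref{fact:ad}.

For $\delta\in E$, call $N\subseteq\lambda^+$ a \emph{$\delta$-set} if $\bsup(N)$ is an ordinal above $\lambda$ of cofinality $\omega$, $N\cap\lambda=Z_\delta$, and
\[
N\cap\gamma=e_\gamma[Z_\delta]\quad\text{for all }\gamma\in N\setminus\lambda .
\]
If $N\subseteq N'$ are $\delta$-sets, then $N$ is an initial segment of $N'$. For a $\delta$-set $N$ with $\zeta=\bsup(N)$, define $\Phi(N)\in2^\omega$ by
\[
\Phi(N)(n)=0\iff\min(N\setminus c_\zeta(n))\in W_0 .
\]
For $y\in[\lambda^+]^\omega$ with $\delta=\bsup(y\cap\lambda)\in E$, let $N(y)=\bigcup_{\gamma\in y\setminus\lambda}e_\gamma[Z_\delta]$. If such a $y$ is a cofinal subset of a $\delta$-set $N$, then $N(y)=N$.

For $\delta\in E$ we define a function $q_\delta$ from $Z_\delta$ to the ordinals and sets $B_{\delta,a}\subseteq\lambda^+$, for $a\in Z_\delta$. In case (a), let $q_\delta$ be a bijection from $Z_\delta$ to $|Z_\delta|$, and let
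\begin{align*}
P_{\delta,a}&=\{b\in Z_\delta:q_\delta(b)<q_\delta(a)\},\\
B_{\delta,a}&=\{\xi<\lambda^+:U_\xi\cap P_{\delta,a}\text{ is unbounded in }\delta\}.
\end{align*}
In case (b), let $q_\delta$ map $Z_\delta$ onto $h(\delta)+1$, and let $B_{\delta,a}=\lambda^+$.

Let $X$ be the set of all $y\in[\lambda^+]^\omega$ such that, writing $x=y\cap\lambda$, $\delta=\bsup(x)$ and $\alpha=y\cap\omega_1$, we have
\begin{enumerate}
\item $x\in S$, $\delta\in E$, $x\subseteq Z_\delta$ and $\alpha$ is an ordinal,
\item $N(y)$ is a $\delta$-set and $\Phi(N(y))=r_\alpha$,
\item there are $a,b\in x$ such that $B_{\delta,a}\cap N(y)$ is cofinal in $N(y)$ and has order type $q_\delta(b)$.
\end{enumerate}
The following two claims contradict $\SR(\lambda^+)$.

\begin{claim}
$X$ is stationary in $[\lambda^+]^\omega$.
\end{claim}

\begin{proof}
Let $F$ be an operation on $\lambda^+$. Enlarging its values, we may assume that every $F$-closed set is closed under the partial maps
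\[
(\gamma,\beta)\mapsto e_\gamma(\beta),\ \ (\gamma,\xi)\mapsto e_\gamma^{-1}(\xi),\ \ (\gamma,\xi)\mapsto g_\gamma(\xi),\ \ (\xi,\beta)\mapsto\min(U_\xi\setminus\beta).
\]
In case (b) we also assume that $N\cap\lambda$ is $G_\gamma$-closed whenever $N$ is $F$-closed and $\gamma\in N\setminus\lambda$.

By Lemma \ref{lem:game2}, fix $\delta\in E$ and a winning strategy $\sigma$ for I in $G_2(F,\delta)$. Let $C$ be the club of all $F$-closed ordinals $\eta\in(\lambda,\lambda^+)$ such that the moves of $\sigma$ stay below $\eta$ as long as the moves of II do. Choose $\zeta$ with $\ran(c_\zeta)\subseteq C$. Then $\zeta\in C$ as well.

For $r\in2^\omega$, consider the play in which I follows $\sigma$ and II plays $i_n=r(n)$ and $\gamma_n=c_\zeta(n)$. The moves of I in round $n$ depend only on $s=r\rst(n+1)$, and we denote them by $\beta_s$ and $\xi_s$. The choice of $\zeta$ gives
\[
\beta_s<c_\zeta(n)<\xi_s<c_\zeta(n+1).
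\]
Let $N_r=\cl_F(Z_\delta\cup\{\xi_{r\upharpoonright n}:n\geq1\})$. This is a cofinal subset of $\zeta$. Since $\sigma$ is winning, $N_r\cap\lambda=Z_\delta$, and so $N_r$ is a $\delta$-set by the choice of $F$. Moreover,
\[
\min(N_r\setminus c_\zeta(n))=\xi_{r\upharpoonright(n+1)}\in W_{r(n)} .
\]
Hence $\Phi(N_r)=r$.

We now find $a\in Z_\delta$ such that, with $B=B_{\delta,a}$,
\begin{equation}\label{eq:rank}
\xi_s\in B\ \text{ for all } s,\qquad \otp(B\cap N_r)\in\ran(q_\delta)\ \text{ for all } r .
\end{equation}
For any choice of $a$, let $o_s=\otp(B\cap e_{\xi_s}[Z_\delta])$. If $r$ extends $s$, then $N_r\cap\xi_s=e_{\xi_s}[Z_\delta]$. Therefore
\begin{equation}\label{eq:sup}
\otp(B\cap N_r)=\sup_{n\geq1}o_{r\upharpoonright n}.
\end{equation}

In case (b) any $a$ works. Indeed, $Z_\delta$ is $G_{\xi_s}$-closed, so $o_s\leq h(\delta)$ for all $s$.

Consider case (a). Each $\xi_s$ belongs to some $N_r$, so $U_{\xi_s}\cap Z_\delta$ is unbounded in $\delta$. There are only countably many $s$, and $\cof(\delta)=\omega<\cof(|Z_\delta|)$. So we can choose $a$ such that $U_{\xi_s}\cap P_{\delta,a}$ is unbounded in $\delta$ for every $s$. Thus every $\xi_s$ is in $B$. Fix $s$ and some $r$ extending it. For $\xi\in B\cap N_r\cap\xi_s$ the ordinal $g_{\xi_s}(\xi)$ lies in $N_r\cap\lambda$, hence below $\delta$. So the sets
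\[
(U_\xi\setminus g_{\xi_s}(\xi))\cap P_{\delta,a},\qquad \xi\in B\cap N_r\cap\xi_s,
\]
are nonempty and pairwise disjoint. It follows that $|o_s|\leq|P_{\delta,a}|<|Z_\delta|$. As $|Z_\delta|$ has uncountable cofinality, \eqref{eq:rank} now follows from \eqref{eq:sup}.

By \eqref{eq:sup}, the set $O=\{\otp(B\cap N_r):r\in2^\omega\}$ is included in the closure of a countable set of ordinals. Hence $O$ is countable. Consider the following conditions on $x\in[Z_\delta]^\omega$:
\begin{itemize}
\item $x\cap\omega_1$ is an ordinal and $x$ is cofinal in $\delta$,
\item $a\in x$ and $O\subseteq q_\delta[x]$,
\item $\cl_F(t\cup\{\xi_{s\upharpoonright m}:1\leq m\leq|s|\})\cap\lambda\subseteq x$ for all finite $t\subseteq x$ and all $s\in2^{<\omega}$.
\end{itemize}
The sets on the left in the last condition are countable subsets of $Z_\delta$. So these conditions hold for club many $x$, and we can choose such an $x$ in $S$. Let $\alpha=x\cap\omega_1$ and
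\[
y=\cl_F(x\cup\{\xi_{r_\alpha\upharpoonright n}:n\geq1\}).
\]
Then $y\cap\lambda=x$, and $y$ is a cofinal subset of $N_{r_\alpha}$. So $N(y)=N_{r_\alpha}$. Conditions (1) and (2) are now clear, and (3) follows from \eqref{eq:rank} and the choice of $x$. Thus $y$ is an $F$-closed member of $X$.
\end{proof}

\begin{claim}
$X$ does not reflect at any set of size $\omega_1$.
\end{claim}

\begin{proof}
Otherwise there are a filtration $(I_\xi:\xi<\omega_1)$ and a stationary $T\subseteq\omega_1$ such that $I_\xi\in X$ and $I_\xi\cap\omega_1=\xi$ for all $\xi\in T$. By Lemma \ref{lem:const} we may assume that $\bsup(I_\xi\cap\lambda)$ has a constant value $\delta$ on $T$. By Fodor's lemma we may also assume that the same $a$ and $b$ witness (3) for all $I_\xi$ with $\xi\in T$.

Take $\xi<\eta$ in $T$. Then $N(I_\xi)\subseteq N(I_\eta)$ are $\delta$-sets, so the first is an initial segment of the second. The set $B_{\delta,a}$ meets each of them in a cofinal subset of order type $q_\delta(b)$. Hence $N(I_\xi)=N(I_\eta)$. By (2) we get $r_\xi=r_\eta$, a contradiction.
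\end{proof}
This proves the theorem.
\end{proof}
\setcounter{claim}{0}

Let us spell out the case $Z_\delta=\delta$. Adapting the terminology of Donder and Koepke \cite{DK}, we say that $\lambda$ satisfies the \emph{weak Chang conjecture at cofinality $\omega$} if the following holds. For every function $h$ on $E^\lambda_\omega$ with $h(\delta)<|\delta|^+$, there is $\gamma\in[\lambda,\lambda^+)$ such that $\otp(e_\gamma[\delta])>h(\delta)$ for stationarily many $\delta\in E^\lambda_\omega$.

\begin{cor}\label{cor:ord}
Assume $\SR(\lambda^+)$. Suppose that $\lambda$ is the successor of a cardinal of uncountable cofinality, or that $\lambda$ does not satisfy the weak Chang conjecture at cofinality $\omega$. If $S\subseteq[\lambda]^\omega$ reflects at stationarily many $\delta\in E^\lambda_\omega$, then $S$ reflects at cofinality $\omega_1$.
\end{cor}

\begin{proof}
Let $E$ be the set of these $\delta$, and let $Z_\delta=\delta$. If $\lambda=\rho^+$ with $\cof(\rho)>\omega$, discard the members of $E$ below $\rho$ and apply case (a) of Theorem \ref{thm:skinny}. Otherwise there are $h$ and clubs $D_\gamma$ such that $\otp(e_\gamma[\delta])\leq h(\delta)$ for all $\delta\in D_\gamma\cap E$. Choose $G_\gamma$ so that every $G_\gamma$-closed limit ordinal belongs to $D_\gamma$, and apply case (b).
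\end{proof}

Krueger's model \cite{Kr} shows that $\SR(\lambda^+)$ cannot be replaced by $\SR(\lambda)$ here, even for $\lambda=\omega_2$.

\section{Weakly full sets}\label{sec:full}

Let $\lambda\geq\omega_2$ be regular. Following \cite{SV}, for $x,z\in[\lambda]^\omega$ we write $x\sqsubseteq^*z$ if
\begin{enumerate}
\item[(i)] $x\subseteq z$ and $x\cap\omega_1=z\cap\omega_1$,
\item[(ii)] $\bsup(x)=\bsup(z)$,
\item[(iii)] $\bsup(x\cap\gamma)=\bsup(z\cap\gamma)$ for every $\gamma\in x$ of cofinality $\omega_1$.
\end{enumerate}
A subset of $[\lambda]^\omega$ is \emph{weakly full} if it is closed upwards under this relation. Recall that $\NS$ is \emph{$\lambda$-saturated} if there is no family of $\lambda$ stationary subsets of $\omega_1$ with pairwise nonstationary intersections. This is automatic when $\lambda>2^{\omega_1}$.

\begin{theorem}\label{thm:full}
Assume $\SR$, and let $\lambda\geq\omega_2$ be regular. Suppose that at least one of the following holds.
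\begin{enumerate}
\item[(a)] $\NS$ is $\lambda$-saturated.
\item[(b)] $\lambda$ is the successor of a cardinal of uncountable cofinality.
\item[(c)] $\lambda$ does not satisfy the weak Chang conjecture at cofinality $\omega$.
\end{enumerate}
Then every weakly full stationary subset of $[\lambda]^\omega$ reflects at cofinality $\omega_1$.
\end{theorem}

We need two lemmas. The first one refines the argument of \cite[Lemma 2.2]{SV}.

\begin{lemma}\label{lem:fibre}
Assume $\SR(\lambda)$. Let $S\subseteq[\lambda]^\omega$ be weakly full and stationary, and suppose that $S$ does not reflect at cofinality $\omega_1$. Then for stationarily many $\delta\in E^\lambda_\omega\setminus\omega_1$ there are a stationary $A_\delta\subseteq\omega_1$ and a club $C_\delta\subseteq[\delta]^\omega$ such that
\[
\{z\in C_\delta:z\cap\omega_1\in A_\delta\}\subseteq S .
\]
\end{lemma}

\begin{proof}
Let $D\subseteq\lambda$ be a club. We take Skolem hulls in the structure $(H_{\lambda^+},\in,\unlhd,\lambda,D)$, where $\unlhd$ is a well-ordering. The set
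\[
S_0=\{x\in S:\Hull(x)\cap\lambda=x\}
\]
is stationary, so it reflects at some $I$ of size $\omega_1$. Take a filtration of $I$. By Lemma \ref{lem:const}, $\bsup(I_\xi)$ has an eventual value $\delta$. Hence
\[
A_\delta=\{\xi:I_\xi\in S_0,\ I_\xi\cap\omega_1=\xi,\ \bsup(I_\xi)=\delta\}
\]
is stationary. Looking at $I_\xi$ for any $\xi\in A_\delta$, we see that $\delta\in D$, $\delta>\omega_1$ and $\cof(\delta)=\omega$.

There is a club $C_\delta$ of $z\in[\delta]^\omega$ for which $\xi=z\cap\omega_1$ is an ordinal, $z\cap I=I_\xi$ and $\Hull(z)\cap\omega_1=\xi$. Let $z\in C_\delta$ with $\xi\in A_\delta$, and put $x=I_\xi$. It is enough to show that $x\sqsubseteq^*z$. Conditions (i) and (ii) are clear. If $\gamma\in x$ has cofinality $\omega_1$, then $\Hull(x)$ contains a cofinal map $f:\omega_1\to\gamma$. Every element of $z\cap\gamma$ lies below $f(\eta)$ for some $\eta\in\Hull(z)\cap\omega_1=\xi$, and then $f(\eta)\in x$. This gives (iii).
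\end{proof}

\begin{lemma}\label{lem:sat}
Suppose that $\NS$ is $\lambda$-saturated. Let $E\subseteq\lambda$ be stationary, and let $A_\delta\subseteq\omega_1$ be stationary for each $\delta\in E$. Then there are a stationary $A\subseteq\omega_1$ and disjoint $E_0,E_1\subseteq E$ such that
\[
\{A_\delta:\delta\in E_i\cap D\}\cup\{\omega_1\setminus A\}
\]
is predense for each $i<2$ and each club $D\subseteq\lambda$.
\end{lemma}

\begin{proof}
Call a stationary $A\subseteq\omega_1$ \emph{good for} $E'\subseteq E$ if the displayed family, with $E'$ in place of $E_i$, is predense for every club $D$.

Every stationary $E'\subseteq E$ has a good set. Otherwise every stationary subset of $\omega_1$ includes a stationary $B$ for which there is a club $D_B$ such that $B\cap A_\delta$ is nonstationary for all $\delta\in E'\cap D_B$. Take a maximal antichain, modulo $\NS$, of such sets $B$. It has size less than $\lambda$, so some $\delta\in E'$ lies in all the corresponding clubs. Then $A_\delta$ contradicts maximality.

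Now split $E$ into $\lambda$ stationary sets and choose a good set for each piece. By saturation, the good sets chosen for some two pieces $E_0$ and $E_1$ have stationary intersection. Let $A$ be this intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:full}]
Suppose that $S$ is a counterexample. Let $E$ be the stationary set given by Lemma \ref{lem:fibre}, with witnesses $A_\delta$ and $C_\delta$. Then $S$ reflects at every $\delta\in E$. In cases (b) and (c) this contradicts Corollary \ref{cor:ord}.

In case (a) take $A$, $E_0$ and $E_1$ as in Lemma \ref{lem:sat}. By Theorem \ref{thm:rec} it suffices to show that $E_0$ and $E_1$ witness that $S$ is recurrent. Let $F$ be an operation on $H_{\lambda^+}$ and let $\chi$ be a sufficiently large regular cardinal. Choose a countable $M_0\prec H_\chi$ with $M_0\cap\omega_1\in A$ which contains $\lambda$, $F$, $A$, $E_0$, $E_1$ and the sequence $(A_\delta,C_\delta:\delta\in E)$. Extend it to a model $M$ as in Fact \ref{fact:catch}. Then $M\cap H_{\lambda^+}$ is $F$-closed, and $\alpha=M\cap\omega_1$ belongs to $A$.

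Let $i<2$ and let $D\in M$ be a club in $\lambda$. The predense family of Lemma \ref{lem:sat} is an element of $M$, so $\alpha$ belongs to one of its members which lies in $M$. This member is not $\omega_1\setminus A$. By elementarity it is $A_\delta$ for some $\delta\in E_i\cap D\cap M$. Since $C_\delta\in M$, we have $M\cap\delta\in C_\delta$. Therefore $M\cap\delta\in S$, and $(*)$ holds for $M\cap H_{\lambda^+}$.
\end{proof}

\begin{cor}\label{cor:semi}
Assume $\SR$, and let $\lambda\geq\omega_2$ be regular. Suppose that $\lambda>2^{\omega_1}$, or that $2^{\omega_1}<\aleph_\omega$, or that $\NS$ is $\omega_2$-saturated. Then for every stationary $S\subseteq[\lambda]^\omega$ the set
\[
\{z\in[\lambda]^\omega: x\sqsubseteq^*z\text{ for some }x\in S\}
\]
reflects at cofinality $\omega_1$.
\end{cor}

\begin{proof}
The relation $\sqsubseteq^*$ is reflexive and transitive, so this set is weakly full and stationary. Under each of the assumptions, $\lambda$ falls under case (a) or case (b) of Theorem \ref{thm:full}.
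\end{proof}

We close by recording what is left of the original problem. Assume $\SR$, and suppose that a stationary $S\subseteq[\lambda]^\omega$ does not reflect at cofinality $\omega_1$. The initial segments of its members do reflect at cofinality $\omega_1$, by Corollary \ref{cor:init}. If $\lambda>2^{\omega_1}$, so do the $\sqsubseteq^*$-extensions of its members, by Corollary \ref{cor:semi}. On the other hand, $S$ is not recurrent, by Theorem \ref{thm:rec}. By Theorem \ref{thm:skinny}, there is no skinny family of reflection points of $S$ whose sizes have uncountable cofinality, although $S$ has stationarily many reflection points of size $\omega_1$. We do not know whether such a set can exist.

\begin{thebibliography}{99}

\bibitem{DK} H.-D. Donder and P. Koepke, \emph{On the consistency strength of `accessible' J\'onsson cardinals and of the weak Chang conjecture}, Ann. Pure Appl. Logic 25 (1983).

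\bibitem{FMS} M. Foreman, M. Magidor and S. Shelah, \emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters. Part I}, Ann. of Math. 127 (1988), 1--47.

\bibitem{FT} M. Foreman and S. Todor\v{c}evi\'{c}, \emph{A new L\"owenheim--Skolem theorem}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{FJSSU} S. Fuchino, I. Juh\'asz, L. Soukup, Z. Szentmikl\'ossy and T. Usuba, \emph{Fodor-type Reflection Principle and reflection of metrizability and meta-Lindel\"ofness}, Topology Appl. 157 (2010).

\bibitem{KLY} B. K\"onig, P. Larson and Y. Yoshinobu, \emph{Guessing clubs in the generalized club filter}, Fund. Math. 195 (2007).

\bibitem{Kr} J. Krueger, \emph{On the weak reflection principle}, Trans. Amer. Math. Soc. 363 (2011).

\bibitem{MU} Y. Matsubara and T. Usuba, \emph{On skinny stationary subsets of $\mathcal P_\kappa\lambda$}, J. Symbolic Logic 78 (2013).

\bibitem{SV} H. Sakai and B. Veli\v{c}kovi\'{c}, \emph{Stationary reflection principles and two cardinal tree properties}, J. Inst. Math. Jussieu 14 (2015); arXiv:1301.7528.

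\bibitem{Sh_CA} S. Shelah, \emph{Cardinal Arithmetic}, Oxford University Press, 1994.

\bibitem{Sh_P} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{Sh_SCH} S. Shelah, \emph{Reflection implies SCH}, Fund. Math. 198 (2008).

\end{thebibliography}

\end{document}
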